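\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Algo}{Algorithm}
\numberwithin{equation}{section}

\begin{document}
\title{Brownian first-passage times to curved boundaries:\\ the sharp number of iterations and an exact algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herrmann and Tanr\'e approximate the Brownian first-passage time to a smooth non-decreasing boundary by an iteration with error $O(\sqrt\epsilon)$ and $O(\sqrt{|\log\epsilon|})$ steps on average. We prove that the error is $O(\epsilon)$ and that $\log_2\log(1/\epsilon)+O(1)$ steps suffice, with no assumption on a derivative. This number of steps is sharp. We then modify the iteration so that it stops on the boundary. The new algorithm is exact, and has bounded mean cost up to any finite horizon, whenever the modulus of continuity of the boundary satisfies $\int_0^1\omega(u)u^{-3/2}du<\infty$. If the integral diverges, no exact algorithm using finitely many values of the boundary exists. For H\"older boundaries of exponent $\alpha>1/2$ and constant $L$, the optimal cost up to time $K$ is of order $1+L^{1/\alpha}K^{1-1/(2\alpha)}$.
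\end{abstract}

\section*{Introduction}
The time at which a noisy signal first meets a moving threshold is the quantity of interest in integrate-and-fire neuron models, barrier contracts and sequential tests. For several common diffusions, including the Ornstein--Uhlenbeck process, a change of time and space turns the signal into a Brownian motion and the threshold into another curve. The basic problem is thus to sample
\[
\tau_\varphi=\inf\{t>0:\ B_t=\varphi(t)\},
\]
where $B$ is a standard Brownian motion and $\varphi:\R_+\to\R$ is continuous with $\varphi(0)>0$. We either fix a horizon $K$ and sample $\tau_\varphi\wedge K$, or assume
\begin{equation}\label{H1}
\varphi(0)>0\quad\mbox{and}\quad\limsup_{t\to\infty}\frac{\varphi(t)}{\sqrt{2t\log\log t}}<1,\tag{H1}
\end{equation}
which makes $\tau_\varphi$ almost surely finite.

\subsubsection*{The probability density function}
For smooth boundaries the density of $\tau_\varphi$ solves a Volterra equation (Ferebee \cite{Fe}, see also Peskir \cite{Pe}), and iterating this equation gives the series of Durbin \cite{Du}. Lee \cite{Le} obtains a density for H\"older boundaries of exponent larger than $1/2$. In the language of parabolic measure, Lewis and Silver \cite{LS} prove absolute continuity when the modulus of continuity satisfies $\int_0^1\omega(u)^2u^{-2}du<\infty$, while Kaufman and Wu \cite{KW} show that it can fail at exponent $1/2$.

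\subsubsection*{Simulation of the first-passage time}
Herrmann and Tanr\'e \cite{HT} let the path hit a succession of straight lines lying below the boundary, and stop when the remaining gap is at most $\epsilon$. Their Theorem 1.1 concerns non-decreasing $\mathcal C^1$ boundaries with $2\varphi'(t)\sqrt{1+t}\le1$. It bounds the error on the distribution function by $O(\sqrt\epsilon)$ and the mean number of steps by $O(\sqrt{|\log\epsilon|})$. For $\mathcal C^1$ boundaries with bounded derivative, their Theorem 2.1 gives $O(|\log\epsilon|)$ steps, provided that the boundary is non-increasing or that the slopes and the horizon satisfy smallness conditions.

Existing exact methods rely on Girsanov's formula and rejection, following Beskos and Roberts \cite{BR}. Herrmann and Zucca \cite{HZ} sample the passage time of a diffusion through a constant level. Mousavi and Glynn \cite{MG} sample exit times of a Brownian motion with a continuously differentiable drift. This amounts to a $\mathcal C^2$ boundary, and the method uses its first two derivatives. Khurana, Desmettre and Buckwar \cite{KDB} reduce the problem for a diffusion and a moving threshold to the Brownian one, and use the approximation of \cite{HT} when the Brownian law is not explicit. We know of no earlier exact method for all Lipschitz, or even all $\mathcal C^1$, boundaries.

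\subsubsection*{New results}
We first determine the speed of the iteration of \cite{HT}. For every continuous non-decreasing boundary satisfying \eqref{H1}, the error is at most $\epsilon/\varphi(0)$ and the mean number of steps is at most $\log_2\log(1/\epsilon)+O(1)$. A matching lower bound holds when the slope decays at most polynomially.

We then remove $\epsilon$ altogether. Near the boundary, we replace the line by the boundary itself, cut off at a parallel line slightly higher up. The path can now stop on the true boundary, and does so with probability at least $1/2$. The cut-off keeps the whole of Durbin's series uniformly comparable with its first term, so the step can be sampled by rejection. For the acceptance test we use the series method of Devroye \cite{De} with randomized terms. Randomized expansions with pathwise bounds are used in a similar way for transition densities by Blanchet, Jin and Liu \cite{BJL}, who also study minimax cost in a model with point evaluations.

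Finally, we show that the result cannot be improved in regularity or, for H\"older classes, in cost. \emph{The time $\tau_\varphi\wedge K$ can be sampled exactly from finitely many values of $\varphi$, for all boundaries with modulus of continuity $\omega$, if and only if $\int_0^1\omega(u)u^{-3/2}du<\infty$.} This integral is the one in the Dvoretzky--Erd\H{o}s test \cite{DE} for the three-dimensional Bessel process.

Section~\ref{s1} treats the iteration of \cite{HT}, Section~\ref{s2} the exact algorithm, and Section~\ref{s3} the lower bounds. Section~\ref{s4} gives examples.

Throughout, $G$ is a standard Gaussian variable and $S(y)=\inf\{t\ge0:B_t=y\}$ for $y\ge0$. We set
\[
f_y(t)=\frac{y}{\sqrt{2\pi t^3}}\,e^{-y^2/(2t)},\qquad y\in\R,\ t>0 .
\]
For $y>0$, $S(y)$ is distributed as $y^2/G^2$ and has density $f_y$, and
\begin{equation}\label{fb}
f_y(t)\le\min(1/t,\,1/y^2).\tag{0.1}
\end{equation}
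The process $S$ has independent stationary increments, and its jumps form a Poisson process with intensity $(2\pi)^{-1/2}v^{-3/2}\,dy\,dv$. For these facts and Girsanov's formula, see \cite{KS}.

\section{First-passage time to non-decreasing boundaries}\label{s1}
In this section we assume \eqref{H1} and
\begin{equation}\label{H2}
\varphi\ \mbox{is continuous and non-decreasing}.\tag{H2}
\end{equation}
We write $a=\varphi(0)$ and $\tau=\tau_\varphi$. The letter $C$ denotes constants that depend only on $\varphi$. The following procedure is Algorithm 1 of \cite{HT}.

\begin{Algo}\label{a1}
Initialization: $(T,H)=(0,\varphi(0))$.\\
Repeat: draw a new $G$, set $\sigma=H^2/G^2$ and
\[
(T,H)\leftarrow\big(T+\sigma,\ \varphi(T+\sigma)-\varphi(T)\big),
\]
until $H\le\epsilon$.\\
Outcome: $\tau^\epsilon_\varphi\leftarrow T$ and the number $\N_\epsilon$ of steps.
\end{Algo}

\begin{thm}\label{t1}
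Assume \eqref{H1} and \eqref{H2}.
\begin{enumerate}
\item The distribution functions $F$ of $\tau_\varphi$ and $F_\epsilon$ of $\tau_\varphi^\epsilon$ satisfy
\[
0\le F_\epsilon(t)-F(t)\le\frac{\epsilon}{\varphi(0)},\qquad t\ge0 .
\]
\item For all $\epsilon\le1/e$,
\[
\E[\N_\epsilon]\le\log_2\log(1/\epsilon)+C .
\]
\item If there are $c,p>0$ such that $\varphi(t)-\varphi(s)\ge c(t-s)(1+t)^{-p}$ for all $0\le s\le t$, then
\[
\E[\N_\epsilon]=\log_2\log(1/\epsilon)+O(1)\qquad\mbox{as }\epsilon\to0 .
\]
\end{enumerate}
\end{thm}

For Lipschitz boundaries, perturbation bounds that are linear in $\epsilon$ go back to Borovkov and Novikov \cite{BN}. The order in the first statement is optimal over our class. Indeed, if $\varphi$ rises very quickly from $a$ to $a+\epsilon$ and then stays constant, $\tau^\epsilon_\varphi$ has the law of $S(a)$ while $\tau_\varphi$ is close to $S(a+\epsilon)$.

The double logarithm appears because a gap $H$ is crossed in a time of order $H^2$, so that the next gap is usually of order $H^2$. Without a bound on $\varphi'$, we must show that the iteration seldom visits places where the boundary is steep. We state the estimate in a form that will also serve in Section~\ref{s2}.

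A \emph{ladder sequence} is a non-decreasing sequence of stopping times $\T_n\le\tau$, $n\ge1$, whose levels $Y_n=B_{\T_n}$ satisfy
\[
\T_n=S(Y_n),\qquad Y_1\ge a,\qquad Y_{n+1}\ge\varphi(\T_n).
\]
Its gaps are $\Hc_n=\varphi(\T_n)-Y_n$. For $x>0$ and integers $k\ge0$, put
\[
J_k=[kx^2,(k+1)x^2),\qquad\Delta_k=\varphi((k+1)x^2)-\varphi(kx^2),
\]
\[
\nu(x,k)=\#\{n\ge1:\ \T_n\in J_k,\ x<\Hc_n\le2x\},\qquad\nu(x)=\sum_{k\ge0}\nu(x,k).
\]

\begin{prop}\label{p1}
Assume \eqref{H1} and \eqref{H2}, and let $\rho(s)=(1+s)^{-1}\log^{-7}(2+s)$. For every ladder sequence:
\begin{enumerate}
\item $\Pb(\tau\ge t)\le C\log^{-7}(2+t)$ for all $t\ge0$.
\item $\E[\nu(x,k)]\le C\rho(kx^2)\,x\,(x+\Delta_k)$.
\item $\E[\nu(x)]\le C$ for $x\le1$, and $\E[\nu(x)]\le C\log^{-6}(2x)$ for $x\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{p1}]~\\
\textbf{Step 1.} Choose $0<\theta<\theta'<1$ such that $\varphi(t)\le\theta\sqrt{2t\log\log t}$ for large $t$, and let $t_l=A^l$ with $A>1$. The probability that $B_{t_l}<-4\sqrt{t_l\log k}$ for some $0\le l\le k$ is at most $(k+1)k^{-8}$. Outside this event, $\tau>t_k$ implies, for each $l\in(k/2,k]$,
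\[
\frac{B_{t_l}-B_{t_{l-1}}}{\sqrt{t_l-t_{l-1}}}\le\frac{\theta\sqrt{2\log(k\log A)}+4\sqrt{(\log k)/A}}{\sqrt{1-1/A}}\le\theta'\sqrt{2\log k},
\]
provided that $A$, and then $k$, are large. The left-hand sides are independent standard Gaussian variables. For large $k$, each exceeds the last bound with probability at least $k^{-\theta'}$. Hence
\[
\Pb(\tau>A^k)\le(k+1)k^{-8}+\exp(-k^{1-\theta'}/2),
\]
which gives the first statement.

\medskip\noindent\textbf{Step 2.} Let $s=kx^2$. To an index $n$ counted by $\nu(x,k)$, attach the lattice level $Y_n'=x\lceil Y_n/x\rceil$. Since $Y_n\le Y'_n<Y_n+x<\varphi(\T_n)\le Y_{n+1}$, different indices receive different levels. They all belong to
\[
\Lambda=x\mathbb Z\cap[a,\infty)\cap[\varphi(s)-2x,\ \varphi(s+x^2)),
\]
which has at most $3+\Delta_k/x$ elements. Given the path up to $\T_n$, the level $Y_n+x$ is reached within a further time $x^2$ with probability $\Pb(|G|\ge1)>0.3$. In that case $S(Y'_n)\in[s,s+2x^2)$. As $\tau\ge\T_n\ge s$, summing over $n$ gives
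\[
0.3\,\E[\nu(x,k)]\le\sum_{y\in\Lambda}\Pb\big(S(y)\in[s,s+2x^2),\ \tau\ge s/2\big).
\]
By \eqref{fb}, each term is at most $2x^2/a^2$. For $s>0$, the Markov property at time $s/2$ and \eqref{fb} also bound it by $4x^2\,\Pb(\tau\ge s/2)/s$. By Step 1, the smaller of these bounds is at most $Cx^2\rho(s)$. This proves the second statement.

\medskip\noindent\textbf{Step 3.} By \eqref{H1}, $\varphi(t)\le C\sqrt{1+t}\,\log(2+t)$. Thus $\int_0^\infty\rho\,d\varphi$ is finite, as is $\int_0^\infty\rho(s)\,ds$. Since $\rho(s)\le C\rho(s+1)$, we get
\begin{equation}\label{sums}
\sum_{k\ge0}\rho(kx^2)\,x^2\le C,\qquad\sum_{k\ge0}\rho(kx^2)\,\Delta_k\le C,\qquad x\le1 .
\end{equation}
This settles the case $x\le1$.

Let $x\ge1$ and $s_i=2^ix^2$. The indices $2^i\le k<2^{i+1}$ contribute at most
\[
C\rho(s_i)\big(s_i+x\varphi(2s_i)\big)\le C\log^{-7}(2+s_i)+C2^{-i/2}\log^{-6}(2+s_i),
\]
and the sum over $i\ge0$ is at most $C\log^{-6}(2x)$. For $k=0$, note that the intervals $[Y_n,\varphi(\T_n))$ are disjoint. Hence $\nu(x,0)\le\varphi(x^2)/x\le C\log(2x)$. Moreover $\nu(x,0)=0$ unless $\varphi(\tau)>x$, an event of probability at most $C\log^{-7}(2x)$ by Step 1.
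\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]~\\
We use the embedding of \cite[Proposition 1.2]{HT}. Let $\T_0=0$, $\Hc_0=a$ and $\T_{n+1}=S(\varphi(\T_n))$. Since $B_\tau=\varphi(\tau)$, induction gives $\T_n\le\tau$. So $(\T_n)_{n\ge1}$ is a ladder sequence, with $\Hc_n=\varphi(\T_n)-\varphi(\T_{n-1})$. By the strong Markov property, $\T_{n+1}-\T_n=\Hc_n^2/G_n^2$, where $G_n^2$ has the law of $G^2$ given the path up to $\T_n$. We may therefore take $\N_\epsilon=\inf\{n\ge1:\Hc_n\le\epsilon\}$ and $\tau^\epsilon_\varphi=\T_{\N_\epsilon}$. Here $\N_\epsilon$ is finite because $\sum_n\Hc_n\le\varphi(\tau)$.

\medskip\noindent\textbf{Step 1: the error.} We have $\tau^\epsilon_\varphi\le\tau$, so $F\le F_\epsilon$. For the other bound we may assume $\epsilon<a$, and then $\tau_{\varphi-\epsilon}\le\tau^\epsilon_\varphi$. Let $Q(s,\cdot)$ be the law of $s+\inf\{u\ge0:B_u=\varphi(s+u)-a\}$. The strong Markov property at $S(a)$, and at $S(a-\epsilon)$, shows that $\tau$ and $\tau_{\varphi-\epsilon}$ have the respective laws
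\[
\int f_a(s)Q(s,\cdot)\,ds\qquad\mbox{and}\qquad\int f_{a-\epsilon}(s)Q(s,\cdot)\,ds .
\]
Since $f_{a-\epsilon}\ge(1-\epsilon/a)f_a$, we obtain $1-F_\epsilon(t)\ge(1-\epsilon/a)(1-F(t))$.

\medskip\noindent\textbf{Step 2: the upper bound.} Define $j_n\in\mathbb Z$ by $2^{-j_n}<\Hc_n\le2^{1-j_n}$, with $j_n=\infty$ if $\Hc_n=0$. Call an index $n\ge1$ with $\Hc_n>0$ \emph{good} if
\[
j_n\ge64\quad\mbox{and}\quad j_{n+1}\ge2j_n-6\log_2j_n,
\]
and \emph{bad} otherwise. Put
\[
Z=\sum_{n\ \mathrm{bad}}\big(1+\log_2(j_n\vee1)\big).
\]

\noindent\textbf{Step 2.1.} The function $\Phi(j)=j-6\log_2j-6$ is increasing and larger than $1$ on $[64,\infty)$, where it satisfies $\Phi(2j-6\log_2j)\ge2\Phi(j)$. Hence, if the $l\ge1$ indices preceding $n$ are good, then $2^l\le\Phi(j_n)\le j_n$.

Cut the list $1,\dots,\N_\epsilon-1$ after each bad index. A piece ending at $n$ has length at most $1+\log_2(j_n\vee1)$. Every piece but the last ends at a bad index, and the last ends at an index with $j_n\le1+\log_2(1/\epsilon)$. Therefore
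\begin{equation}\label{path}
\N_\epsilon\le\log_2\log(1/\epsilon)+4+Z,\qquad\epsilon\le1/e .
\end{equation}

\noindent\textbf{Step 2.2.} It remains to prove $\E[Z]<\infty$. The indices with $j_n<64$ contribute a finite mean, by the third statement of Proposition~\ref{p1}.

Fix $j\ge64$, and let $x=2^{-j}$ and $m=4j^4$, so that $mx^2\le1$. Say that $k$ is \emph{steep} if $\Delta_k+\dots+\Delta_{k+m}>j^6x^2$. Suppose that $j_n=j$, that $\T_n\in J_k$ with $k$ not steep, and that $G_n^2\ge j^{-4}$. Then $\T_{n+1}-\T_n\le mx^2$, so $\Hc_{n+1}\le j^6x^2$ and $n$ is good.

The mean number of indices with $j_n=j$ and $G_n^2<j^{-4}$ is at most $j^{-2}\E[\nu(x)]\le Cj^{-2}$. By Proposition~\ref{p1} and \eqref{sums},
\[
\sum_{k\ \mathrm{steep}}\E[\nu(x,k)]\le C\sum_{k\ge0}\rho(kx^2)\Big(j^{-6}\sum_{l=k}^{k+m}\Delta_l+x\Delta_k\Big)\le C(mj^{-6}+x)\le Cj^{-2},
\]
where we used $\rho(kx^2)\le C\rho(lx^2)$ for $k\le l\le k+m$. So the mean number of bad indices with $j_n=j$ is at most $Cj^{-2}$. Since $\sum_j j^{-2}\log j<\infty$, we conclude that $\E[Z]<\infty$.

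\medskip\noindent\textbf{Step 3: the lower bound.} Under the additional assumption, $\Hc_{n+1}\ge c(1+\tau)^{-p}\Hc_n^2/G_n^2$. Iterating this inequality gives $\log(1/\Hc_n)\le2^nZ'$, where
\[
Z'=1+|\log a|+|\log c|+p\log(1+\tau)+\sum_{k\ge0}2^{-k-1}G_k^2 .
\]
Thus $\N_\epsilon\ge\log_2\log(1/\epsilon)-\log_2Z'$. By Proposition~\ref{p1}, $Z'$ is integrable.
\end{proof}

Algorithm 2 of \cite{HT} uses lines of slope $-r$. It draws $\sigma$ from the inverse Gaussian law $I(H/r,H^2)$, which is the law of the time at which $B_u+ru$ reaches $H$. It then replaces $H$ by $\varphi(T+\sigma)-\varphi(T)+r\sigma$, and stops when $H\le\epsilon$ or $T\ge K$. The same upper bound holds for it, without smallness conditions.

\begin{cor}\label{c1}
Let $r,K\in(0,\infty)$, and let $\varphi$ be continuous, with $\varphi(0)>0$ and $\varphi(t)+rt$ non-decreasing. For $\epsilon\le1/e$, the mean number of steps of \cite[Algorithm 2]{HT} is at most $\log_2\log(1/\epsilon)+C(\varphi,r,K)$.
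\end{cor}

\begin{proof}
Until it stops, this algorithm follows the sequence $(\T_n)$ built from the process $B_t+rt$ and the boundary $\psi(t)=\varphi(t\wedge K)+r(t\wedge K)$, which satisfies \eqref{H1} and \eqref{H2}. Inequality \eqref{path} holds path by path, and $Z$ depends only on the path up to the hitting time of $\psi$. Up to that time, the law of $B_t+rt$ has a density at most $e^{r\psi(K)}$ with respect to Wiener measure. So $Z$ remains integrable.
\end{proof}

\section{Exact simulation for boundaries with a Dini modulus}\label{s2}
We now drop monotonicity. A \emph{modulus} is a concave increasing bijection $\omega$ of $\R_+$. We denote by $\mathcal C_\omega$ the set of functions with $\varphi(0)>0$ and $|\varphi(t)-\varphi(s)|\le\omega(|t-s|)$ for all $s,t\ge0$. In this section we assume
\begin{equation}\label{H3}
\int_0^1\frac{\omega(u)}{u^{3/2}}\,du<\infty.\tag{H3}
\end{equation}
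Then $D(h)=\int_0^\infty\omega(u\wedge h)\,u^{-3/2}du$ decreases to $0$ as $h\downarrow0$. Fix $h_0>0$ with $D(h_0)\le1/50$, and define
\[
H_*=121\,\omega(h_0),\qquad\gamma(u)=\frac{\omega(u\wedge h_0)}{D(h_0)\,u^{3/2}},\quad u>0 .
\]
Thus $\gamma$ is a probability density that depends only on $\omega$.

We work with exact real numbers. Unit cost is charged for an elementary operation, for an evaluation of $\varphi$, $\omega$ or $\omega^{-1}$, and for a draw from a uniform, Gaussian or inverse Gaussian law or from $\gamma$. When $\omega$ is a power, $\gamma$ is sampled by explicit inversion.

The building block deals with a boundary $\psi$ confined to a thin band. Let $\ell,\eta>0$ and $r\ge0$ satisfy
\begin{equation}\label{H4}
\begin{gathered}
\eta\le\ell/40,\qquad r\eta\le1/2,\qquad\ell\le\psi\le\ell+\eta,\\
|\psi(t+u)-\psi(t)|\le\tfrac15\,u^{3/2}\gamma(u)\qquad(t\ge0,\ u>0).
\end{gathered}\tag{H4}
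\end{equation}
Write $\mathcal L(\ell,r)$ for the law of the time at which $B_u+ru$ reaches $\ell$. It is $I(\ell/r,\ell^2)$ if $r>0$, and the law of $\ell^2/G^2$ if $r=0$. For $0<s<t$, set
\[
q(t)=f_{\psi(t)}(t),\qquad R(t)=\frac{q(t)}{f_\ell(t)}\,e^{r(\psi(t)-\ell)},\qquad\kappa(s,t)=\frac{q(s)}{q(t)}\,f_{\psi(t)-\psi(s)}(t-s).
\]

\begin{Algo}\label{a2}
Repeat the following trial until it is accepted.
\begin{enumerate}
\item Draw $t$ from $\mathcal L(\ell,r)$ and $U$ uniform on $[0,1]$. Set $V=4U/R(t)$ and $(s,w,M)=(t,1,1)$.
\item While $|V-M|<|w|$: with probability $1/2$ let $s'=s-X$ with $X$ drawn from $\gamma$, and otherwise draw $s'$ from $f_{\ell/3}$. Set $w\leftarrow0$ if $s'\notin(0,s)$, and otherwise
\[
w\leftarrow-\,w\,\frac{2\kappa(s',s)}{\gamma(s-s')+f_{\ell/3}(s')} .
\]
Then set $M\leftarrow M+w$ and $s\leftarrow s'$.
\item Accept if $V<M$.
\end{enumerate}
Outcome: the value $t$ of the accepted trial.
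\end{Algo}

The full algorithm uses straight lines far from the boundary and bands near it.

\begin{Algo}\label{a3}
Let $K\in(0,\infty]$. Initialization: $(T,H)=(0,\varphi(0))$.\\
While $H>0$ and $T<K$ do:
\begin{enumerate}
\item Set $\delta=H/121$, $h=\omega^{-1}(\delta)$, $(\ell,r)=(120\,\delta,\ \delta/h)$ and
\[
\Psi(u)=H+\varphi(T+u)-\varphi(T)+ru .
\]
\item If $H>H_*$ (far step), let $\psi\equiv\ell$ and draw $\sigma$ from $\mathcal L(\ell,r)$.\\
If $H\le H_*$ (near step), let $\psi=\min(\Psi,\ell+3\delta)$ and draw $\sigma$ by Algorithm~\ref{a2}.
\item $(T,H)\leftarrow\big(T+\sigma,\ \Psi(\sigma)-\psi(\sigma)\big)$.
\end{enumerate}
Outcome: $T\wedge K$.\\
If $\varphi$ is known to be non-decreasing, one may take $(\ell,r)=(H,0)$ instead. We call this the horizontal version.
\end{Algo}

\begin{thm}\label{t2}
Assume \eqref{H3} and let $\varphi\in\mathcal C_\omega$. If $K=\infty$, assume also \eqref{H1}.
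\begin{enumerate}
\item Algorithm~\ref{a3} stops almost surely, and its outcome has exactly the law of $\tau_\varphi\wedge K$.
\item Its mean cost is at most a universal constant times its mean number of steps. This number is at most $4+2K/\omega(h_0)^2$.
\item If $\omega(u)=Lu^\alpha$ with $1/2<\alpha\le1$, and $D(h_0)=1/50$, the mean cost is at most
\[
C_\alpha\big(1+L^{1/\alpha}K^{1-1/(2\alpha)}\big),
\]
where $C_\alpha$ depends only on $\alpha$.
\item If $\varphi$ is non-decreasing, the horizontal version has finite mean cost even when $K=\infty$.
\end{enumerate}
\end{thm}

The fourth statement, with $\omega(u)=u/2$, covers every boundary of \cite[Theorem 1.1]{HT}. The third, with $\alpha=1$, covers every boundary of \cite[Theorem 2.1]{HT}, at cost $O(1+L\sqrt K)$. The main ingredient is the exactness of the building block.

\begin{prop}\label{p2}
Assume \eqref{H4}.
\begin{enumerate}
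\item The time $\tau_\psi$ has the density $p=\sum_{n\ge0}(-\mathcal V)^nq$, where
\[
\mathcal Vg(t)=\int_0^tg(s)\,f_{\psi(t)-\psi(s)}(t-s)\,ds .
\]
\item For $0<s<t$, we have $|\kappa(s,t)|\le\frac14\big(\gamma(t-s)+f_{\ell/3}(s)\big)$.
\item The outcome of Algorithm~\ref{a2} has the law of $\inf\{u:B_u+ru=\psi(u)\}$. Each trial is accepted with probability $1/4$, and runs its inner loop at most twice on average.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{p2}]~\\
\textbf{Step 1.} The series is that of \cite{Fe,Du}. We derive it here because $\psi$ need not be differentiable. Let $\mu$ be the law of $\tau_\psi$. For $y>\psi(t)$, the strong Markov property gives
\[
\Pb(B_t>y)=\int_{(0,t)}\Pb\big(B_{t-s}>y-\psi(s)\big)\,\mu(ds).
\]
We may differentiate twice in $y$, since $y-\psi(s)$ is bounded away from $0$ for $s$ near $t$. This yields $f_y(t)=\int_{(0,t)}f_{y-\psi(s)}(t-s)\,\mu(ds)$. Take $y=\psi(t)+\epsilon$ and integrate against a continuous function $\chi$ with compact support in $(0,\infty)$:
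\begin{equation}\label{test}
\int\chi(t)f_{\psi(t)+\epsilon}(t)\,dt=\int\mu(ds)\int_0^\infty\chi(s+u)\,f_{\epsilon+\psi(s+u)-\psi(s)}(u)\,du .
\end{equation}
Since $|\partial_yf_y(u)|\le u^{-3/2}$, hypothesis \eqref{H4} gives
\[
\big|f_{\epsilon+\psi(s+u)-\psi(s)}(u)-f_\epsilon(u)\big|\le\gamma(u)/5 .
\]
This bound justifies Fubini's theorem in \eqref{test}. As $\epsilon\to0$, the measure $f_\epsilon(u)\,du$ tends weakly to the unit mass at $0$, and the difference above tends to $f_{\psi(s+u)-\psi(s)}(u)$. By dominated convergence,
\[
\int\chi(t)q(t)\,dt=\int\chi\,d\mu+\int\mu(ds)\int_0^\infty\chi(s+u)f_{\psi(s+u)-\psi(s)}(u)\,du .
\]
Hence $\mu$ has a density $p$, and $p=q-\mathcal Vp$. The operator $\mathcal V$ has norm at most $1/5$ on $L^1(\R_+)$, and $q\le\frac{41}{40}f_\ell$ is integrable. The first statement follows.

\medskip\noindent\textbf{Step 2.} Combining the three Gaussian factors, we find
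\[
\kappa(s,t)=\frac{\psi(s)}{\psi(t)}\,\frac{\psi(t)-\psi(s)}{\sqrt{2\pi}}\Big(\frac{t}{s(t-s)}\Big)^{3/2}\exp\Big(-\frac{(\psi(s)-\frac st\psi(t))^2}{2s(1-s/t)}\Big).
\]
Note that $2^{3/2}\psi(s)/\psi(t)\le3$. If $s\ge t/2$, bounding the exponential by $1$ gives
\[
|\kappa(s,t)|\le\frac{3}{5\sqrt{2\pi}}\,\gamma(t-s)\le\frac14\,\gamma(t-s).
\]
If $s<t/2$, then $\psi(s)-\frac st\psi(t)\ge\ell/3$, and so
\[
|\kappa(s,t)|\le\frac{3\eta}{\sqrt{2\pi s^3}}\,e^{-(\ell/3)^2/(2s)}=\frac{9\eta}{\ell}\,f_{\ell/3}(s)\le\frac14f_{\ell/3}(s).
\]

\medskip\noindent\textbf{Step 3.} Consider one trial, condition on $t$, and let the inner recursion run forever. Denote the successive values of $w$ by $w_0=1,w_1,\dots$, with all terms after a zero equal to zero, and let $M_n=w_0+\dots+w_n$. By Step 2, $|w_{n+1}|\le|w_n|/2$. So $M_n$ converges to some $M_\infty\in[0,2]$, and $|M_\infty-M_n|\le|w_n|\le2^{-n}$.

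The point $s'$ has density $\frac12(\gamma(s-s')+f_{\ell/3}(s'))$ on $(0,s)$. Therefore $\E[w_n\mid t]=(-\mathcal V)^nq(t)/q(t)$, and Step 1 gives $\E[M_\infty\mid t]=p(t)/q(t)$ for almost every $t$.

Given $t$, the variable $V$ is independent of $(w_n)$ and uniform on $[0,4/R(t)]$. This interval contains $[0,2]$, because $R(t)\le\frac{41}{40}e^{1/2}<2$. The inner loop is run more than $n$ times only if $|V-M_n|<2^{-n}$, which has probability at most $2^{-n}$. So it is run at most twice on average. When it stops, the tests $V<M$ and $V<M_\infty$ agree almost surely. The conditional probability of acceptance is thus $R(t)p(t)/(4q(t))$.

The law $\mathcal L(\ell,r)$ has density $f_\ell(t)e^{r\ell-r^2t/2}$. The probability that the proposal lies in $dt$ and is accepted is therefore
\[
\tfrac14\,p(t)\,e^{r\psi(t)-r^2t/2}\,dt .
\]
By Girsanov's formula, this is $1/4$ times the law of the hitting time of $\psi$ by $B_u+ru$. That time is almost surely finite, since $\psi$ is bounded and $r\ge0$.
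\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]~\\
\textbf{Step 1: one step of the algorithm.} By concavity, $\omega(u)\ge u\delta/h$ for $u\le h$, and $\omega(u)\le\delta+u\delta/h$ for all $u$. In both versions of the algorithm it follows that
\begin{equation}\label{band}
\Psi\ge\ell\ \mbox{ on }\R_+,\qquad\Psi\le\ell+3\delta\ \mbox{ on }[0,h].
\end{equation}
In particular $\ell\le\psi\le\Psi$.

In a near step we have $h\le h_0$. Concavity also gives $D(h)\ge4\delta/\sqrt h$, so
\begin{equation}\label{small}
\delta/\sqrt h\le1/200 .
\end{equation}
With $\eta=3\delta$, we get $\eta\le\ell/40$ and $r\eta\le3\delta^2/h\le1/2$. Moreover
\[
|\psi(t+u)-\psi(t)|\le\min\big(\omega(u)+ru,\ 3\delta\big)\le3\,\omega(u\wedge h)\le3D(h_0)\,u^{3/2}\gamma(u).
\]
So \eqref{H4} holds. By Proposition~\ref{p2}, in either kind of step $\sigma$ has the law of the hitting time of $\psi$ by $B_u+ru$. Given the past, the mean cost of the step is bounded by a universal constant.

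We may thus realize the successive states $(\T_n,\Hc_n)$ on one Brownian path. Given $\T_n$, let $W_u=B_{\T_n+u}-B_{\T_n}$, and let $\sigma$ be the time at which $W_u+ru$ hits $\psi$. If $\Hc_n=\varphi(\T_n)-B_{\T_n}$, then
\[
\varphi(\T_n+u)-B_{\T_n+u}=\Psi(u)-(W_u+ru).
\]
Since $\psi\le\Psi$, induction shows that $\Hc_n=\varphi(\T_n)-B_{\T_n}$ and $\T_n\le\tau_\varphi$ for all $n$, with $\T_n=\tau_\varphi$ when $\Hc_n=0$. Hence the outcome is $\tau_\varphi\wedge K$ whenever the algorithm stops.

\medskip\noindent\textbf{Step 2: the number of steps.} By \eqref{band}, a near step with $\sigma\le h$ ends with $H=0$. Since $\psi\le124\,\delta$ and $r\ge0$, \eqref{small} shows that this happens with conditional probability at least
\[
\Pb\big(S(124\,\delta)\le h\big)\ge\Pb(|G|\ge0.62)>1/2 .
\]
The mean number of near steps is therefore at most $2$.

In a far step, $ru\le\delta$ for $u\le h$. So, given the past,
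\begin{equation}\label{long}
\Pb(\sigma\ge h\wedge\delta^2)\ge\Pb\Big(\sup_{u\le\delta^2}W_u<119\,\delta\Big)\ge\frac12 .
\end{equation}
Here $h\wedge\delta^2\ge h_0\wedge\omega(h_0)^2=\omega(h_0)^2$. At most $1+t/\omega(h_0)^2$ steps of that duration can begin in $[0,t]$. By \eqref{long}, the mean number of far steps beginning in $[0,t]$ is at most twice this number.

This proves the second statement, and the first for finite $K$. If $K=\infty$, every step begins before the finite time $\tau_\varphi$, so the algorithm again stops almost surely.

\medskip\noindent\textbf{Step 3: H\"older boundaries.} Let $\omega(u)=Lu^\alpha$ and $K<\infty$. Since $D(h_0)=1/50$, the ratio $c_\alpha=\omega(h_0)^2/h_0\in(0,1)$ depends only on $\alpha$, and $\delta^2\ge c_\alpha h$ whenever $h\ge h_0$. Let $x\ge H_*$. By \eqref{long}, a step that begins with $H>x$ lasts at least
\[
d(x)=c_\alpha\Big(\frac{x}{121L}\Big)^{1/\alpha}\le x^2
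\]
with conditional probability at least $1/2$. As in Step 2, the mean number of steps with $H>H_*\vee\sqrt K$ is at most $2(1+K/d(\sqrt K))$, which has the announced order.

Now let $H_*\le x<\sqrt K$ and $m=\lfloor K/x^2\rfloor$. We count the steps with $x<H\le2x$ that begin in $J_k=[kx^2,(k+1)x^2]$, for $0\le k\le m$. Let $A_0$ be the sure event, and for $k\ge1$ put
\begin{align*}
A_k&=\big\{\tau_\varphi\ge(k-1)x^2,\ \textstyle\max_{J_k}(B-\varphi)\ge-2x\big\},\\
A'_k&=\big\{\tau_\varphi\ge(k-1)x^2,\ \textstyle\max_{J_k}(B-\varphi)\ge0\big\}.
\end{align*}
No such step begins in $J_k$ outside $A_k$, and at most $1+x^2/d(x)$ of them last $d(x)$ or longer. Their mean number is therefore at most $4x^2d(x)^{-1}\Pb(A_k)$.

Let $g_k$ be the continuous function that is $0$ before time $(k-1)x^2$, equal to $2x$ after time $kx^2$, and affine in between. Then $B$ lies in $A_k$ if and only if $B+g_k$ lies in $A'_k$. The Cameron--Martin formula gives
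\[
\Pb(A_k)=\E\big[e^{2\xi_k-2}\,\mathbf 1_{A'_k}\big],\qquad\xi_k=\frac{B_{kx^2}-B_{(k-1)x^2}}{x}.
\]
On $A'_k$ we have $|\tau_\varphi-kx^2|\le x^2$, so at most three of the events $A'_k$ occur. For any $\beta\ge1$, we deduce that
\[
\sum_{k=1}^m\Pb(A_k)\le3\,\E\Big[\max_{1\le k\le m}e^{2\xi_k-2}\Big]\le3\big(m\,\E[e^{\beta(2G-2)}]\big)^{1/\beta}.
\]
Choose $\beta$ so that $2/\beta<2-1/\alpha$. The mean number of steps with $x<H\le2x$ is then at most $C_\alpha L^{1/\alpha}x^{2-1/\alpha}(K/x^2)^{1/\beta}$. The exponent of $x$ is positive, so the sum over the values $x=2^iH_*<\sqrt K$ is at most $C_\alpha L^{1/\alpha}K^{1-1/(2\alpha)}$.

\medskip\noindent\textbf{Step 4: no horizon.} In the horizontal version, each $\psi$ is non-decreasing and at least $H$. Each step thus ends when $B$ first reaches a new level, which is at least $\varphi(\T_n)$. So $(\T_n)_{n\ge1}$, continued by $\tau_\varphi$ after the algorithm has stopped, is a ladder sequence. By Proposition~\ref{p1}, the mean number of far steps is at most $1+\sum_{i\ge0}\E[\nu(2^iH_*)]<\infty$.
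\end{proof}

\section{Lower bounds}\label{s3}
A \emph{sampler} is any procedure that uses a random seed, whose law does not depend on $\varphi$, and evaluates $\varphi$ at successive times. Each evaluation time, the decision to stop, and the outcome $X$ are measurable functions of the seed and of the values already obtained. Other computations are free. The sampler is \emph{exact} on a class of boundaries if, for each $\varphi$ in the class, it stops almost surely after finitely many evaluations and $X$ has the law of $\tau_\varphi\wedge K$.

\begin{thm}\label{t3}
Let $\omega$ be a modulus and $0<K<\infty$.
\begin{enumerate}
\item If \eqref{H3} fails, no sampler is exact on $\mathcal C_\omega$, or even on its non-decreasing members.
\item For the constant boundary $\sqrt K$, any sampler that is exact on $\mathcal C_\omega$ makes on average at least
\[
0.18\,\Big\lfloor\frac{K}{2\,\omega^{-1}(\sqrt K)}\Big\rfloor
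\]
evaluations.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{t2}, the first statement proves the equivalence announced in the introduction. For $\omega(u)=Lu^\alpha$ we have $K/\omega^{-1}(\sqrt K)=L^{1/\alpha}K^{1-1/(2\alpha)}$. So for $1/2<\alpha\le1$, the worst-case cost of Algorithm~\ref{a3} is optimal up to a factor depending only on $\alpha$.

We write $\Pb_\varphi$ for the law of the sampler run on $\varphi$. Suppose that $\varphi=\varphi_0$ outside a set $I$. Two runs with the same seed coincide as long as $I$ is not examined, and hence
\begin{equation}\label{comp}
\Pb_{\varphi_0}(X\in A,\ \mbox{no evaluation in }I)\le\Pb_\varphi(X\in A)
\end{equation}
for every Borel set $A$. For the first statement we apply this to boundaries with a hidden cusp, just after which a hit is very unlikely.

\begin{prop}\label{p3}
Suppose that \eqref{H3} fails. Let $b=\omega(K)/(4K)$, $\varphi_0(t)=1+b(t\wedge K)$ and $0<h<K/4$. For $z\in[K/2,3K/4]$, define
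\[
\varphi_z(s)=\max\big\{\varphi_0(z-h),\ \varphi_0(z)-\tfrac12\omega(z-s)\big\},\qquad s\in[z-h,z],
\]
and $\varphi_z=\varphi_0$ elsewhere. Then:
\begin{enumerate}
\item $\varphi_0$ and $\varphi_z$ are non-decreasing members of $\mathcal C_\omega$.
\item As $u\downarrow0$, $\Pb(z<\tau_{\varphi_z}\le z+u)=o(u)$, uniformly in $z$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{p3}]~\\
\textbf{Step 1.} By concavity, $bv\le\omega(v)/4$ for $v\le K$. For $0\le v\le h$,
\[
\varphi_0(z-v)-\varphi_z(z-v)=\min\big\{b(h-v),\ \tfrac12\omega(v)-bv\big\}.
\]
This is non-negative, and vanishes at $v=0$ and $v=h$. So $\varphi_z$ is continuous and non-decreasing, and $\varphi_z\le\varphi_0$. Over an interval of length $v$, it increases by at most $\omega(v)/2$ inside $[z-h,z]$, since $\omega$ is subadditive, and by at most $\omega(v)/4$ outside. Hence $\varphi_z\in\mathcal C_\omega$, and likewise $\varphi_0\in\mathcal C_\omega$.

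Choose $0<v_0\le h/2$ with $\omega(v_0)\le2bh$. The difference displayed above is then at least $\omega(v)/4$ for $v\le v_0$.

\medskip\noindent\textbf{Step 2.} Let $u<K/4$. On the event $\{z<\tau_{\varphi_z}\le z+u\}$, the process $W_t=B_t-bt$ first reaches $1$ in $(z,z+u]$, and
\begin{equation}\label{avoid}
W_{z-v}<1-\omega(v)/4\qquad\mbox{for }0\le v\le v_0 .
\end{equation}
At the hitting time of $1$, the Girsanov density of the law of $W$ with respect to Wiener measure is at most $1$. It therefore suffices to bound the probability of these two conditions when $W$ is a standard Brownian motion. Let $S$ be its passage time process.

Put $\hat S(y)=S(1)-S(1-y)$ for $0\le y\le1/2$. Let $E_u$ be the event that no such $y$ satisfies
\[
2u\le\hat S(y)\le v_0\quad\mbox{and}\quad\omega(\hat S(y))\ge8y .
\]
Suppose that $z<S(1)\le z+u$ and that such a $y$ exists. Then $v=z-S(1-y)$ lies in $[\hat S(y)/2,v_0]$, and
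\[
W_{z-v}=1-y\ge1-\omega(\hat S(y))/8\ge1-\omega(v)/4,
\]
contrary to \eqref{avoid}. Now $S(1)=S(1/2)+\hat S(1/2)$, where $S(1/2)$ is independent of $\hat S$ and has density at most $4$ by \eqref{fb}. Consequently
\[
\Pb(z<\tau_{\varphi_z}\le z+u)\le\Pb\big(z<S(1)\le z+u,\ E_u\big)\le4u\,\Pb(E_u).
\]

\medskip\noindent\textbf{Step 3.} For $0<y_0\le1/2$, count the levels $1-y$, with $0<y\le y_0$, at which $S$ has a jump of some size $v$ with $\omega(v)\ge8y$. The Poisson intensity of these jumps has total mass
\[
\frac1{\sqrt{2\pi}}\int_0^\infty\min\big(y_0,\ \omega(v)/8\big)\,v^{-3/2}\,dv=\infty,
\]
because \eqref{H3} fails. Almost surely, there are thus arbitrarily small $y>0$ with $\omega(\hat S(y))\ge8y$. Since $0<\hat S(y)\to0$ as $y\downarrow0$, the events $E_u$ decrease to a null event as $u\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]~\\
\textbf{Step 1.} Suppose that \eqref{H3} fails and that a sampler is exact on the non-decreasing members of $\mathcal C_\omega$. Fix $0<h<K/4$. Divide $A=(K/2,3K/4]$ into $n$ intervals $(z,z+u]$ of length $u=K/(4n)\le h$. If $X\in(z,z+u]$, then $[z-h,z]\subset[X-2h,X)$. By \eqref{comp} and Proposition~\ref{p3},
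\[
\Pb_{\varphi_0}\big(X\in A,\ \mbox{no evaluation in }[X-2h,X)\big)\le\sum_z\Pb(z<\tau_{\varphi_z}\le z+u)=n\cdot o(1/n).
\]
Letting $n\to\infty$, we see that the left-hand side is zero, for each $h$. So, almost surely on $\{X\in A\}$, the evaluation times accumulate at $X$. This event has positive probability, since $\varphi_0$ is affine on $[0,K]$. This contradicts the finiteness of the number of evaluations.

\medskip\noindent\textbf{Step 2.} Let now $\varphi_0\equiv\sqrt K$ and $w=\omega^{-1}(\sqrt K)$. For $1\le k\le\lfloor K/(2w)\rfloor$, put $t_k=(2k-1)w$ and
\[
\varphi_k(t)=\min\big\{\sqrt K,\ \omega(|t-t_k|)\big\}.
\]
These boundaries belong to $\mathcal C_\omega$, and differ from $\varphi_0$ only on the disjoint intervals $I_k=(t_k-w,t_k+w)$. Exactness gives
\[
\Pb_{\varphi_0}(X=K)=\Pb(|G|\le1)>0.68,\qquad\Pb_{\varphi_k}(X=K)\le\Pb(B_{t_k}<0)=1/2 .
\]
By \eqref{comp}, the sampler run on $\varphi_0$ evaluates it in $I_k$ with probability at least $0.18$. Summing over $k$ ends the proof.
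\end{proof}

\section{Examples}\label{s4}
The constants in Algorithm~\ref{a3} were chosen to keep the proofs short. We have not optimized them, and we report no numerical experiments.

\subsection{Square-root boundaries}
Let $\varphi(t)=\sqrt{1+\lambda t}$, which satisfies the hypotheses of \cite[Theorem 1.1]{HT} for $0\le\lambda\le1$. For every $\lambda>0$, Theorem~\ref{t1} applies with $p=1/2$. The error of Algorithm~\ref{a1} is at most $\epsilon$, and its mean number of steps is $\log_2\log(1/\epsilon)+O(1)$. The horizontal version of Algorithm~\ref{a3}, with $\omega(u)=\lambda u/2$, samples $\tau_\varphi$ itself at finite mean cost.

\subsection{Periodic and rough boundaries}
For $\varphi(t)=a+b\cos(\lambda t)$ with $a,b,\lambda>0$, Algorithm~\ref{a3} samples $\tau_\varphi\wedge K$ at mean cost $O(1+b\lambda\sqrt K)$.

For a modulus equal to $\sqrt u\,\log^{-\beta}(1/u)$ near $0$, an exact sampler exists if and only if $\beta>1$. The condition of \cite{LS} holds as soon as $\beta>1/2$. Exact simulation from point values therefore requires strictly more regularity than the existence of a density.

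\subsection{The Ornstein--Uhlenbeck process}
Let $dX_t=dB_t-\lambda X_t\,dt$ with $\lambda>0$ and $X_0=x_0<\varphi(0)$, where $\varphi$ has a modulus $\omega$ satisfying \eqref{H3}. Put $u(t)=(e^{2\lambda t}-1)/(2\lambda)$. By the usual time change, as in \cite[Section 3.3]{HT}, the passage time of $X$ to $\varphi$ has the law of $u^{-1}(\tau_{\tilde\varphi})$, where
\[
\tilde\varphi(t)=\sqrt{1+2\lambda t}\ \varphi(u^{-1}(t))-x_0 .
\]
On $[0,u(K)]$, a constant multiple of $\omega$ is a modulus for $\tilde\varphi$. Extend $\tilde\varphi$ by a constant after $u(K)$, run Algorithm~\ref{a3} with horizon $u(K)$, and apply $u^{-1}$. This gives an exact sample of the Ornstein--Uhlenbeck passage time truncated at $K$, at finite mean cost.

\end{document}
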